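# A short proof of Comech's estimates for oscillatory integral operators with finite type singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove Comech's $L^2$ estimates for oscillatory integral operators localized near the critical variety, when both projections of the canonical relation have finite type. The kernel is cut into congruent cubes, which Rolle's theorem sorts into boundedly many almost orthogonal families. One sublevel set integral then gives all four ranges of the theorem.

## 1. Introduction and results

Let $S\in C^\infty(\mathbb R^n\times\mathbb R^n)$ be real-valued, let $\psi\in C_c^\infty(\mathbb R^n\times\mathbb R^n)$, and for $\lambda\ge1$ put
$$
T_\lambda u(x)=\int_{\mathbb R^n}e^{i\lambda S(x,\vartheta)}\psi(x,\vartheta)u(\vartheta)\,d\vartheta. \tag{1.1}
$$
We write $h=\det S_{x\vartheta}$, and $\|\cdot\|$ for the operator norm on $L^2$. Hörmander's theorem [Hö73] states that $\|T_\lambda\|\lesssim\lambda^{-n/2}$ when $|h|$ is bounded below on $\operatorname{supp}\psi$. Near the critical variety $\Sigma=\{h=0\}$, the decay is governed by the projections
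$$
\pi_L(x,\vartheta)=(x,S_x),\qquad \pi_R(x,\vartheta)=(\vartheta,S_\vartheta).
$$
Two-sided folds were studied in [MT85], [PaSo90], [Cu97], one-sided folds in [GS94], [Co99], and the case $n=1$ in [PhSt97]. See [GS02] for a survey. Our subject is the main theorem of Comech [Co98], in which each projection may have any finite type.

**Definition.** Suppose that $\operatorname{rank}S_{x\vartheta}\ge n-1$, and let $\pi$ be either projection. A *kernel field* is a nonvanishing vector field $V$ such that $d\pi(V)$ is smoothly divisible by $h$. The *type* of $\pi$ at $p$ is the least $j\ge0$ with $V^jh(p)\ne0$.

The type does not depend on $V$ [GS02, §2.1]. When $dh\ne0$ on $\Sigma$, this is the definition in [Co98]. We do not need that extra assumption.

### Estimates near the critical variety

For $0<\hbar\lesssim1$, let $T_\lambda^\hbar$ denote (1.1) with $\psi$ replaced by an amplitude $a$ satisfying
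$$
\operatorname{supp}a\subset\operatorname{supp}\psi\cap\{\hbar/2\le|h|\le2\hbar\},
\qquad |\partial^\alpha a|\le C_\alpha\hbar^{-|\alpha|}. \tag{1.2}
$$
The operators of [Co98] have $a=\psi\,\beta(h/\hbar)$ with $\beta\in C_c^\infty([\frac12,2])$, and they vanish for large $\hbar$. We write $\bar T_\lambda^\hbar$ when the lower bound on $|h|$ in (1.2) is omitted.

**Theorem 1.1** (Comech). *Assume that on $\operatorname{supp}\psi$ we have $\operatorname{rank}S_{x\vartheta}\ge n-1$, and that $\pi_L$ and $\pi_R$ have types at most $l\ge1$ and $r\ge1$. Put $k=\min(l,r)$ and $K=\max(l,r)$. Then*
$$
\|T_\lambda^\hbar\|\lesssim\lambda^{-\frac n2}\hbar^{-\frac12},\qquad \hbar\ge\lambda^{-\frac13}, \tag{1.3}
$$
$$
\|T_\lambda^\hbar\|\lesssim\lambda^{-\frac{n+1}2}\hbar^{-2},\qquad \lambda^{-\frac k{2k+1}}\le\hbar\le\lambda^{-\frac13}, \tag{1.4}
$$
$$
\|T_\lambda^\hbar\|\lesssim\lambda^{-\frac n2}\hbar^{-1+\frac1{2k}},\qquad \lambda^{-\frac K{2K+1}}\le\hbar\le\lambda^{-\frac k{2k+1}}, \tag{1.5}
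$$
$$
\|T_\lambda^\hbar\|\lesssim\lambda^{-\frac{n-1}2}\hbar^{\frac1{2k}+\frac1{2K}},\qquad \lambda^{-\frac12}\le\hbar\le\lambda^{-\frac K{2K+1}}. \tag{1.6}
$$
*The estimate (1.6) also holds for $\bar T_\lambda^\hbar$.*

Implicit constants never depend on $\lambda$ or $\hbar$. They depend on $n,l,r$, the size of the support, the lower bounds in the rank and type conditions, and finitely many of the $C_\alpha$ and of the bounds on derivatives of $S$.

### Damping estimates

Take $\beta_0\in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$. For any $\hbar_*>0$,
$$
1=\beta_0(h/\hbar_*)+\sum_{\hbar=2\hbar_*,\,4\hbar_*,\,\dots}\big(\beta_0(h/\hbar)-\beta_0(2h/\hbar)\big). \tag{1.7}
$$
This splits $T_\lambda$ into $\bar T_\lambda^{\hbar_*}+\sum T_\lambda^\hbar$. Choose $\hbar_*=\lambda^{-K/(2K+1)}$. The bounds (1.3)–(1.6) match at the ends of their ranges, and summing geometric series gives the first consequence drawn in [Co98].

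**Corollary 1.** *Under the hypotheses of Theorem 1.1,*
$$
\|T_\lambda\|\lesssim\lambda^{-\frac n2+\frac12(1-\frac1{2k})(1+\frac1{2K})^{-1}}.
$$

If $|\psi|\lesssim|h|$, each piece still satisfies its amplitude bounds after division by its scale $\hbar$. Each term of the sum therefore gains a factor $\hbar$, and the total is $O(\lambda^{-n/2})$. Interpolating with the trivial $L^1$ and $L^\infty$ bounds gives the damping estimate.

**Corollary 2.** *If moreover $|\psi|\lesssim|h|$, then $\|T_\lambda\|_{L^p\to L^p}\lesssim\lambda^{-\frac n2+n|\frac1p-\frac12|}$ for $1\le p\le\infty$.*

### The method

We retain the analytic scheme of [Cu97] and [Co98]: localization at scale $\hbar$, integration by parts, Schur's test and the Cotlar–Stein lemma. The coordinates of Section 2 and the use of a convexity inequality such as (3.1) are also Comech's.

The main work in [Co98] is to bring the finite type conditions into this scheme. The amplitude is split according to the signs of the intermediate derivatives of $h$ along both kernel fields, and then by two curvilinear partitions. One approximate monotonicity argument proves convexity. A second, combined with a division into conical regions, bounds the distance between interacting pieces. Parts of these arguments, and the cases with a fold, are referred to [Co97] and [Co99].

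Two observations make all of these steps unnecessary.

1. Kernel curves within $c\hbar$ of one another can share one division into intervals, which Rolle's theorem supplies on a single curve. For curves farther apart, the convexity inequality is trivial.
2. Only the *number* of interacting cubes matters, not their distance. That number is bounded by the volume of a sublevel set.

Section 2 sets up the coordinates, Section 3 carries out the first observation, and Section 4 uses the second to finish the proof.

## 2. Finite type conditions on one curve

We may assume that $\hbar$ is small. Indeed, for $\hbar$ bounded below, (1.3) is Hörmander's theorem, and the other ranges occur only for bounded $\lambda$. By a fixed partition of unity, we may then assume that $\psi$ is supported in a small neighborhood of a point $p_0\in\Sigma$ at which the hypotheses hold.

Order the variables $x=(x',x_n)$ and $\vartheta=(\vartheta',\vartheta_n)$ so that $\det S_{x'\vartheta'}(p_0)\ne0$. For $n=1$ the primed variables are absent and this determinant is $1$. Then
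$$
z=(\vartheta,S_{\vartheta'})\in\mathbb R^{2n-1},\qquad s=x_n
$$
are smooth bi-Lipschitz coordinates on a neighborhood $U$ of $p_0$. We choose $U$ to be an open box $Z\times I$ in these coordinates. Writing $\eta=S_{\vartheta_n}$, we have
$$
\pi_R(z,s)=(z,\eta(z,s)),\qquad \partial_s\eta=\frac{h}{\det S_{x'\vartheta'}}. \tag{2.1}
$$
The second identity follows by comparing the Jacobians of $x\mapsto S_\vartheta$ and $x\mapsto(S_{\vartheta'},x_n)$.

Thus $\partial_s$ is a kernel field. After shrinking $U$, we have $|\partial_s^jh|\gtrsim1$ on $U$ for some $1\le j\le r$. We use this only through the following classical lemma (cf. [Ch85]).

**Lemma 2.1.** *Let $|g^{(j)}|\ge\kappa>0$ on an interval, where $j\ge1$, and let $\varepsilon>0$. Then $\{|g|>\varepsilon\}$ consists of at most $2j+1$ intervals, and $\{|g|\le\varepsilon\}$ has measure at most $C_j(\varepsilon/\kappa)^{1/j}$.*

*Proof.* By Rolle's theorem, $|g|=\varepsilon$ at no more than $2j$ points. These leave at most $2j+1$ intervals, on each of which $|g|-\varepsilon$ has one sign. On an interval where $|g|<\varepsilon$, a $j$-th difference of $g$ with step $t$ has modulus at least $\kappa t^j$ and at most $2^j\varepsilon$. Such an interval therefore has length at most $2j(\varepsilon/\kappa)^{1/j}$. ∎

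Consequently, for every $z\in Z$:

**(a)** the set $\{s\in I:|h(z,s)|>\hbar/4\}$ consists of at most $2r+1$ intervals;

**(b)** the set $\{s\in I:|h(z,s)|\le C\hbar\}$ has measure $\lesssim\hbar^{1/r}$.

Exchanging $x$ and $\vartheta$ gives coordinates for $\pi_L$ with the same properties, with $l$ in place of $r$. We take $\operatorname{supp}\psi$ to be a compact subset of both coordinate neighborhoods. Since $\hbar$ is small, all the cubes and tubes below lie in the relevant neighborhood.

## 3. Localization

Let $\delta=c\hbar$, where the small constant $c$ is chosen below. Fix $\chi\in C_c^\infty((-1,1)^{2n})$ whose integer translates sum to $1$. For $p\in\delta\mathbb Z^{2n}$, put
$$
a_p=a\,\chi\big((\,\cdot-p)/\delta\big),\qquad Q_p=p+[-\delta,\delta]^{2n},
$$
and let $T_p$ be the operator with amplitude $a_p$. We keep only those $p$ with $a_p\not\equiv0$, so that $|h|\lesssim\hbar$ on every $Q_p$. No further partition of unity is needed.

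**Lemma 3.1.** *Suppose that $|h|\ge\hbar/2$ on $\operatorname{supp}a$. The cubes $Q_p$ can be colored with $O(1)$ colors so that any two points $P,\tilde P$ in cubes of the same color satisfy*
$$
\hbar\,|P-\tilde P|\lesssim|\pi(P)-\pi(\tilde P)|,\qquad \pi=\pi_L,\ \pi_R. \tag{3.1}
$$

*Proof.* It suffices to treat $\pi_R$, since we can color for each projection separately and then use pairs of colors.

Given $p$, choose $\nu\in\mathbb Z^{2n-1}$ with $\delta\nu$ nearest to $z(p)$. There is an integer $M\geq1$, independent of $c$, such that in the coordinates $(z,s)$
$$
Q_p\subset B_\nu\times J_p,\qquad B_\nu=\delta\nu+[-M\delta,M\delta]^{2n-1}.
$$
Here $J_p$ is the range of $x_n$ on $Q_p$. Choose $c$ so small that $h$ oscillates by at most $\hbar/8$ on each $B_\nu\times J$ with $J$ an interval of length at most $2\delta$.

Since $Q_p$ meets $\operatorname{supp}a$, we have $|h(\delta\nu,s)|\ge3\hbar/8$ for $s\in J_p$. Let $I_{\nu,1},I_{\nu,2},\dots$ be the intervals given by (a) at $z=\delta\nu$. Then $J_p\subset I_{\nu,i}$ for some $i\le2r+1$. Hence $Q_p$ lies in the tube $B_\nu\times I_{\nu,i}$, and $|h|>\hbar/8$ throughout this tube. Give $Q_p$ the color
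$$
(i,\ \nu\bmod 3M).
$$

Let $(z,s)$ and $(\tilde z,\tilde s)$ lie in cubes of the same color, and let $D$ be the distance between their images under $\pi_R$. By (2.1), $|z-\tilde z|\le D$, so we need only show that $\hbar|s-\tilde s|\lesssim D$.

If the two cubes have different indices $\nu$, then $D\ge|z-\tilde z|\ge\delta$, and the claim follows because $I$ is bounded. If they have the same index, they lie in the same tube. Then (2.1) and the mean value theorem give
$$
\hbar|s-\tilde s|\lesssim|\eta(z,s)-\eta(z,\tilde s)|
\le|\eta(z,s)-\eta(\tilde z,\tilde s)|+C|z-\tilde z|\lesssim D. \qquad ∎
$$

## 4. Almost orthogonality for cubes of one color

We use the Cotlar–Stein lemma in the following form: for a finite family of operators,
$$
\Big\|\sum_pT_p\Big\|^2\le
\Big(\sup_p\sum_q\|T_pT_q^*\|^{1/2}\Big)\Big(\sup_p\sum_q\|T_p^*T_q\|^{1/2}\Big). \tag{4.1}
$$
The usual proof [St93, Ch. VII, §2] gives this version with two constants.

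Assume that $\hbar\ge\lambda^{-1/2}$, and put
$$
\rho=(\lambda\hbar^2)^{-1}\le1,\qquad
\tau^2=\lambda^{1-n}\hbar\min(\hbar,\rho),\qquad
m_j=\min(\hbar^{1/j},\hbar+\rho).
$$
We treat two operators together. The first is $T_\lambda^\hbar$, whose cubes are colored by Lemma 3.1. The second is $\bar T_\lambda^\hbar$ with $\hbar=\lambda^{-1/2}$, whose cubes all receive the same color. For $p,q\in U$, define
$$
d(p,q)=1+\frac{|z(p)-z(q)|}{\hbar}+\frac{|s(p)-s(q)|}{\hbar+\rho}.
$$
Moving either point by $O(\hbar)$ changes $d$ by at most a bounded factor.

### Two cubes

**Lemma 4.1.** *If $Q_p$ and $Q_q$ have the same color, then $\|T_pT_q^*\|\lesssim_N\tau^2d(p,q)^{-2N}$ for every $N$.*

*Proof.* The kernel of $T_pT_q^*$ is
$$
\mathcal K(x,y)=\int e^{i\lambda(S(x,\vartheta)-S(y,\vartheta))}a_p(x,\vartheta)\overline{a_q(y,\vartheta)}\,d\vartheta.
$$
Put $v=(v',v_n)=\lambda\hbar\,(S_\vartheta(x,\vartheta)-S_\vartheta(y,\vartheta))$. When $(x,\vartheta)\in Q_p$ and $(y,\vartheta)\in Q_q$, we have
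$$
|x-y|/\rho\lesssim1+|v|. \tag{4.2}
$$
For the first operator this follows from (3.1). For the second it is trivial, since $\rho=1$.

At such points, for every multi-index $\alpha\ne0$,
$$
|(\hbar\partial_\vartheta)^\alpha v|\lesssim\lambda\hbar^2|x-y|\lesssim1+|v|.
$$
The differential operator $(1+|v|^2)^{-1}(1-iv\cdot\hbar\nabla_\vartheta)$ fixes the exponential. By the last estimate, its coefficients and all their $\hbar\partial_\vartheta$-derivatives are $O((1+|v|)^{-1})$. The $\hbar\partial_\vartheta$-derivatives of the amplitudes are bounded. Repeated integration by parts therefore gives
$$
|\mathcal K(x,y)|\lesssim\int\mathbf 1_{Q_p}(x,\vartheta)\mathbf 1_{Q_q}(y,\vartheta)\,(1+|v|)^{-2N-n-2}\,d\vartheta.
$$

Now $|v'|=\lambda\hbar\,|z(x,\vartheta)-z(y,\vartheta)|$ and $\lambda\hbar\ge\hbar^{-1}$. Together with (4.2), this shows that $1+|v|\gtrsim d(p,q)$ on the region of integration. Using (4.2) once more,
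$$
|\mathcal K(x,y)|\lesssim d(p,q)^{-2N}\int
\frac{\mathbf 1_{Q_p}(x,\vartheta)\mathbf 1_{Q_q}(y,\vartheta)}{(1+|v'|)^{n}\,(1+|x_n-y_n|/\rho)^{2}}\,d\vartheta.
$$

Fix $x$ and $\vartheta$, and integrate in $y$ using the variables $(v',y_n)$. This change of variables is injective because $(z,s)$ are coordinates, and its Jacobian has size $(\lambda\hbar)^{n-1}$. Since $y_n$ ranges over an interval of length $O(\hbar)$, the integral is $\lesssim(\lambda\hbar)^{1-n}\min(\hbar,\rho)$. Integration in $\vartheta$ contributes $O(\hbar^n)$. Thus
$$
\sup_x\int|\mathcal K(x,y)|\,dy\lesssim\tau^2d(p,q)^{-2N}.
$$
The same argument applies with $x$ and $y$ exchanged, and Schur's test finishes the proof. ∎

### Counting the cubes

Take $N=2n+2$. The cubes $Q_q$ have volume comparable to $\hbar^{2n}$, have bounded overlap, and lie in $\{|h|\le C\hbar\}$. Comparing the sum with an integral in the coordinates $(z,s)$, we find
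$$
\sum_qd(p,q)^{-N}\lesssim\hbar^{-2n}\int_Z\Big(1+\frac{|z-z(p)|}{\hbar}\Big)^{-2n}
\int_{\{s\in I:\,|h(z,s)|\le C\hbar\}}\Big(1+\frac{|s-s(p)|}{\hbar+\rho}\Big)^{-2}ds\,dz.
$$
The inner integral is $O(\hbar+\rho)$, and by (b) it is also $O(\hbar^{1/r})$. The integration in $z$ contributes $O(\hbar^{2n-1})$. Hence, within one color,
$$
\sup_p\sum_q\|T_pT_q^*\|^{1/2}\lesssim\tau\,m_r/\hbar.
$$
Exchanging $x$ and $\vartheta$ bounds the other factor in (4.1) by a constant times $\tau\,m_l/\hbar$. We apply (4.1) and add the $O(1)$ colors. For either of our two operators $T$, this gives
$$
\|T\|^2\lesssim\lambda^{1-n}\min(1,\rho/\hbar)\,m_l\,m_r. \tag{4.3}
$$

### Proof of Theorem 1.1

If $\hbar\ge\lambda^{-1/3}$, then $\rho\le\hbar$ and $m_l,m_r\le2\hbar$. The right side of (4.3) is then $\lesssim\lambda^{1-n}\rho\hbar=\lambda^{-n}\hbar^{-1}$, which is (1.3).

If $\hbar\le\lambda^{-1/3}$, then $\rho\ge\hbar$, and (4.3) becomes
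$$
\|T_\lambda^\hbar\|^2\lesssim\lambda^{1-n}\min(\hbar^{1/k},\rho)\,\min(\hbar^{1/K},\rho).
$$
We have $\rho\le\hbar^{1/j}$ exactly when $\hbar\ge\lambda^{-j/(2j+1)}$. In the ranges of (1.4), (1.5) and (1.6), the product of the two minima is therefore $\rho^2$, $\hbar^{1/k}\rho$ and $\hbar^{1/k+1/K}$, respectively. These are the asserted bounds.

Finally, decompose $\bar T_\lambda^\hbar$ by (1.7) with $\hbar_*=\lambda^{-1/2}$. This produces an operator $\bar T_\lambda^{\hbar_*}$ and operators $T_\lambda^{\hbar'}$ with dyadic scales $\hbar_*<\hbar'\le4\hbar$. By (4.3), the piece of scale $\hbar'\geq\hbar_*$ has norm $\lesssim\lambda^{-(n-1)/2}(\hbar')^{\frac1{2k}+\frac1{2K}}$. Summing this geometric series gives (1.6) for $\bar T_\lambda^\hbar$. ∎
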